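\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\FN}{\mathfrak N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\cw}{{\rm c-w}}
\newcommand{\co}{{\rm coinv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
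\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Gauge transformations and the Hopf cyclic van Est isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moscovici and Rangipour that the
Gelfand-Fuks complex of an infinite primitive Cartan-Lie pseudogroup is
canonically quasi-isomorphic to an equivariant Hopf cyclic complex. The
quasi-isomorphism integrates a gauge transform of the Maurer-Cartan form over
simplices. Coning the simplices to the unit shows that, inside a larger complex,
this map is homotopic to the inclusion of the constant cochains. The theorem then
follows from the Poincar\'e lemma for polynomial forms. The argument treats all
the pseudogroups at once, and it covers the relative case as well.
\end{abstract}

\section*{Introduction}

Connes and Moscovici~\cite{CM98} introduced Hopf cyclic cohomology in order to
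interpret the local index formula for foliations. For the Hopf algebra attached
to all local diffeomorphisms of $\Rb^n$, they identified it with the Gelfand-Fuks
cohomology of formal vector fields. Moscovici and Rangipour~\cite{MR09} then
attached a Hopf algebra $\Hc(\Gb)$ to every infinite primitive Cartan-Lie
pseudogroup. It is a bicrossed product of a commutative Hopf algebra $\Fc$ and an
enveloping algebra $\Uc=\Uc(\Fg)$. In~\cite{MR11} they recast its Hopf cyclic
complex as a $\Fg$-equivariant complex for $\Fc$. Their main result,
\cite[Theorem 2.11]{MR11}, states that integration over simplices gives a
canonical quasi-isomorphism
\[
\Ec_{\rm LH}:\ C^\bullet_{\rm top}(\Fa)\longrightarrow
C^{\bullet,\bullet}_\cw(\Fg^*,\Fc)\ \simeq\ C^\bullet_\Uc(\Fc,V^\bullet(\Fg^*)),
\]
where $\Fa=\Fg\oplus\Fn$ is the Lie algebra of formal vector fields of the
pseudogroup.

Their proof starts with currents on a jet bundle, passes to forms by Poincar\'e
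duality and localizes at the unit. It then splits the Gelfand-Fuks complex into a
bicomplex, proves a van Est theorem for $\Fn$ on each row, and compares two chain
maps on nilpotent quotients. Rangipour and S\"utl\"u~\cite{RS} treat
finite-dimensional matched pairs by means of the differentiation map, which goes
in the opposite direction. They too reduce the problem to a van Est theorem for
the commutative factor, in the spirit of~\cite{HM}. Yang~\cite{Yang} inverts their
map for matched pairs of Lie groups. For the general pseudogroup,
Moscovici~\cite{Mo} builds on~\cite{CM01,MR11} to construct the classes from
connections.

\medskip

The proof given here does not split $C^\bullet_{\rm top}(\Fa)$ into rows, and it
quotes neither a van Est theorem nor any lemma of~\cite{MR11}. We place both
complexes inside the cochains of the whole algebra $\Fa$ with coefficients in
$\Fc^{\ot\bullet+1}$. There $\Ec_{\rm LH}$ becomes the substitution
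\[
\theta\ \longmapsto\ \Ad_s\theta-ds\,s^{-1}
\]
in the Maurer-Cartan form $\theta$, followed by integration over a simplex $s$ in
the group $\exp\Fn$. A single instance of Stokes' formula shows both that this is
a chain map and that it is homotopic to the inclusion of the constants. What is
left is a change of variables and the Poincar\'e lemma.

The individual tools are classical. The use of a double complex that is acyclic in
two directions goes back to van Est~\cite{vE}; see~\cite{MS} for a recent account.
Integration over simplices is due in this context to Dupont~\cite{Du} and to
Connes and Moscovici~\cite{CM98}, and our Stokes formula is patterned on Bott's
transgression formula~\cite{Bott}. The simplices come from the center of mass
equation of Buser and Karcher~\cite{BK}. A symmetric simplicial average on
unipotent groups was constructed by Yekutieli~\cite{Ye}. Our contribution is the
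reading of $\Ec_{\rm LH}$ as a gauge transform of the constants, and the shortcut
that results.

\medskip

Section~\ref{S:models} describes the complexes in the statement.
Section~\ref{S:vE} contains the proof, which occupies
\S\S\ref{Ss:simp}--\ref{Ss:thm} and ends with Theorem~\ref{thm:main}. In
\S\ref{Ss:compare} we match our formula with the geometric construction
of~\cite{MR11}. That construction needs two adjustments, which leave the theorem
unchanged. Section~\ref{S:rel} gives the relative version. All references
to~\cite{MR11}, including these comments, are to the arXiv text of September 2010.

\tableofcontents

\section{Cochain models for Hopf cyclic cohomology}\label{S:models}

\subsection{Formal vector fields and the group of jets}

Let $\Gb=G\cdot N$ be the group of global diffeomorphisms of an infinite primitive
pseudogroup, factored as in~\cite{MR09,MR11}. We normalize the bracket of its Lie
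algebra $\Fa$ of formal vector fields so that $\Ad_{\exp v}=e^{\ad v}$. The
dilations, which in the contact case are the Heisenberg dilations, make $\Fa$ a
graded Lie algebra with finite-dimensional components:
\begin{equation}\label{grading}
\Fa=\prod_{k\ge-2}\Fa_k=\Fg\oplus\Fn,\qquad
\Fg=\bigoplus_{k\le0}\Fa_k,\qquad \Fn=\prod_{k\ge1}\Fa_k .
\end{equation}
Here $\Fg$ is the Lie algebra of $G$, and $\FN=\exp\Fn$, with the
Campbell-Hausdorff product, is the group of infinite jets of $N$. The proof uses
only \eqref{grading}. The Gelfand-Fuks complex is
$C^\bullet_{\rm top}(\Fa)=\wedge^\bullet\Fa^*$, where
$\Fa^*=\bigoplus_k\Fa_k^*\ot\Cb$.

Let $x_a(\psi)$ be the coordinates of $\log\psi$ in a homogeneous basis of $\Fn$.
Then $\Fc=\Cb[x_a]$ is the Hopf algebra of polynomial functions on $\FN$. We write
$\Omega(\FN)=\Cb[x_a,dx_a]$ for the polynomial forms, and call a map into $\FN$
polynomial if each of its coordinates is. Each component of the group law, of
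$\Ad_\psi$ and of the form $d\psi\,\psi^{-1}$ is polynomial in finitely many
coordinates, so the usual identities of Lie theory apply. The components of
$d\psi\,\psi^{-1}$ are related to the $dx_a$ by a unitriangular matrix. Hence they
form an $\Fc$-basis of $\Omega^1(\FN)$.

The matched pair structure is read off from $\Ad$. For $\psi\in\FN$, $X\in\Fg$ and
$v\in\Fa$, put
\begin{equation}\label{actions}
\psi\rt X=\pr_\Fg\Ad_\psi X,\qquad
\hat v(\psi)=(\pr_\Fn\Ad_\psi v)\,\psi .
\end{equation}
The first formula is the action of $\FN$ on $\Fa/\Fn=\Fg$. It extends to
$\wedge\Fg^*$ and defines the coactions of $\Fc$. The second is the vector field on
$\FN$ that generates the right action $\lt$ of $\Gb$ on $G\backslash\Gb=N$.

One can check directly that $v\mapsto\hat v$ makes $\Fc$ an $\Fa$-module. Write
$\Ad_\psi v=X+\xi$ and $\Ad_\psi w=X'+\eta$ according to \eqref{grading}. Since
$[X,X']\in\Fg$,
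\[
[\hat v,\hat w]\,\psi^{-1}
=\pr_\Fn\big([\xi,X'+\eta]-[\eta,X+\xi]\big)-[\xi,\eta]
=\pr_\Fn\Ad_\psi[v,w].
\]
A given $f\in\Fc$ is killed by all $v$ of sufficiently high order. For $Y\in\Fn$
one has $\hat Y(\psi)=\psi Y$, so $\Fn$ acts by right translations. For $X\in\Fg$,
splitting $\Ad_\psi X$ into its two components gives
\begin{equation}\label{product}
\hat X(e)=0,\qquad
\hat X(\g\psi)=\widehat{\psi\rt X}(\g)\,\psi+\g\,\hat X(\psi).
\end{equation}

\subsection{Homogeneous cochains}

The whole argument takes place in the bicomplex
\[
K^{p,q}=\Fc^{\ot p+1}\ot\wedge^q\Fa^*
\]
of polynomial maps $c:\FN^{p+1}\to\wedge^q\Fa^*$. Its first differential is the
Chevalley-Eilenberg coboundary $\p$ of $\Fa$, with the standard signs, for the
diagonal action on $\Fc^{\ot p+1}$. The second is
\[
(bc)(\psi_0,\dots,\psi_{p+1})=\sum_{i=0}^{p+1}(-1)^i
c(\psi_0,\dots,\check\psi_i,\dots,\psi_{p+1}).
\]
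The total differential is $D=b+(-1)^p\p$. We let $K_{\rm w}\subset K$ be the
subcomplex of cochains that are alternating in $\psi_0,\dots,\psi_p$.

Each $K^{p,\bullet}$ is a graded commutative differential algebra, with
contractions $\iota_v$ and Lie derivatives $\Lc_v=\p\iota_v+\iota_v\p$ for
$v\in\Fa$. Call $c$ \emph{basic} if $\iota_Yc=\Lc_Yc=0$ for all $Y\in\Fn$. The
first condition says that $c$ takes values in
$\wedge^q(\Fa/\Fn)^*=\wedge^q\Fg^*$. The second then integrates to
\begin{equation}\label{cov}
c(\psi_0\psi,\dots,\psi_p\psi)=\psi^{-1}\rt c(\psi_0,\dots,\psi_p),
\qquad\psi\in\FN .
\end{equation}
This is the condition of $\Fc$-coinvariance. Restriction of cochains to $\Fg$ is a
chain map, so on basic cochains $\p$ is the coboundary of $\Fg$. The basic parts of
$K$ and $K_{\rm w}$ are therefore the bicomplexes of~\cite[\S1.5]{MR11},
\[
C^{p,q}_\co(\Fg^*,\Fc)=(\wedge^q\Fg^*\ot\Fc^{\ot p+1})^\Fc,\qquad
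C^{p,q}_\cw(\Fg^*,\Fc)=(\wedge^q\Fg^*\ot\wedge^{p+1}\Fc)^\Fc .
\]
Here $f^0\wedge\dots\wedge f^p$ stands for the function $\det(f^i(\psi_j))$, so
that $b=1\wedge\,\cdot\,$ on $C_\cw$.

The cyclic structure is given by
\begin{align*}
(\tau c)(\psi_0,\dots,\psi_p)&=c(\psi_p,\psi_0,\dots,\psi_{p-1}),\\
(\sigma c)(\psi_0,\dots,\psi_{p-1})&=c(\psi_0,\dots,\psi_{p-1},\psi_{p-1}),\\
B&=\Big(\sum_{i=0}^{p-1}(-1)^{(p-1)i}\tau^i\Big)\,\sigma\tau\,
\big(1-(-1)^p\tau\big).
\end{align*}
These operators commute with $\p$ and preserve \eqref{cov}. An alternating cochain
satisfies $\tau c=(-1)^pc$, so $B$ vanishes on $C_\cw$.

\subsection{Linkage with the $\Fg$-equivariant Hopf cyclic complex}

The complex of~\cite[\S1.4]{MR11}, with coefficients in the Koszul resolution
$V^q(\Fg^*)=\wedge^q\Fg^*\ot\Uc$, is
\[
C^p_\Uc(\Fc,V^q(\Fg^*))=V^q(\Fg^*)\ot_\Uc\Fc^{\ot p}
=\wedge^q\Fg^*\ot\Fc^{\ot p}.
\]
Its elements are thus polynomial maps $\bar c:\FN^p\to\wedge^q\Fg^*$. The coproduct,
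counit and antipode of $\Fc$ are dual to the product, unit and inverse of $\FN$, so
the defining operators read
\begin{align*}
b\bar c(\g_1,\dots,\g_{p+1})&=\bar c(\g_2,\dots,\g_{p+1})
+\sum_{i=1}^p(-1)^i\bar c(\dots,\g_i\g_{i+1},\dots)\\
&\qquad+(-1)^{p+1}\g_{p+1}^{-1}\rt\bar c(\g_1,\dots,\g_p),\\
\tau\bar c(\g_1,\dots,\g_p)&=\g_p^{-1}\rt
\bar c\big((\g_1\cdots\g_p)^{-1},\g_1,\dots,\g_{p-1}\big),\\
\sigma\bar c(\g_1,\dots,\g_{p-1})&=\bar c(\g_1,\dots,\g_{p-1},e).
\end{align*}
The Koszul differential is the coboundary of $\Fg$ for the action $\bullet$ on
$\Fc^{\ot p}$. By definition, $X\bullet$ is the vector field on $\FN^p$ whose $j$th
component is $\hat X_j(\g_j)$, where $X_j=(\g_{j+1}\cdots\g_p)\rt X$.

\begin{proposition}\label{prop:model}
The formula
$\bar c(\g_1,\dots,\g_p)=c(\g_1\cdots\g_p,\ \g_2\cdots\g_p,\ \dots,\ \g_p,\ e)$
defines an isomorphism
$C^{\bullet,\bullet}_\co(\Fg^*,\Fc)\cong C^\bullet_\Uc(\Fc,V^\bullet(\Fg^*))$ that
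commutes with $\p$, $b$ and $B$.
\end{proposition}

\begin{proof}
By \eqref{cov}, the inverse is
\[
c(\psi_0,\dots,\psi_p)=\psi_p^{-1}\rt
\bar c(\psi_0\psi_1^{-1},\dots,\psi_{p-1}\psi_p^{-1}).
\]
Substituting it in the homogeneous formulas for $b$, $\tau$, $\sigma$ and setting
the last variable equal to $e$ gives the three formulas above. The embedding
$\FN^p\to\FN^{p+1}$ is given by $\psi_p=e$ and $\psi_{j-1}=\g_j\psi_j$. By
\eqref{product} and descending induction on $j$, it carries $X\bullet$ to the
diagonal field $(\hat X(\psi_0),\dots,\hat X(\psi_p))$. Hence $c\mapsto\bar c$
commutes with $\p$.
\end{proof}

\section{From Lie algebra to Hopf cyclic cohomology}\label{S:vE}

\subsection{Simplices in the group of jets}\label{Ss:simp}

Let $\Delta^r$ be the standard simplex, with barycentric coordinates
$t_0,\dots,t_r$. A \emph{filling} is a sequence of polynomial maps
$s_r:\Delta^r\times\FN^{r+1}\to\FN$ with the following properties:
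\begin{enumerate}
\item[(i)] $s_0(\psi)=\psi$, and on the face $t_i=0$ the map $s_r$ is $s_{r-1}$ of
the remaining variables;
\item[(ii)] $s_r$ is invariant under permutations of the pairs $(t_i,\psi_i)$;
\item[(iii)] $s_r(t;\psi_0\psi,\dots,\psi_r\psi)=s_r(t;\psi_0,\dots,\psi_r)\,\psi$.
\end{enumerate}

\begin{lemma}\label{lem:bary}
The equation $\sum_it_i\log(\psi_is^{-1})=0$ has a unique solution $s\in\FN$. It
defines a filling that commutes with the automorphisms of $\FN$.
\end{lemma}

\begin{proof}
Put $\xi_i=\log\psi_i$ and $x=\log s$. By the Campbell-Hausdorff formula the
equation reads
\[
x=\sum_it_i\big(\xi_i+P(\xi_i,x)\big),
\]
where $P$ is a series of brackets. Since $\Fn$ is positively graded, the component
of $P$ in $\Fa_k$ is a polynomial in the components of $\xi_i$ and $x$ of degree
less than $k$. The components of $x$ are therefore determined recursively, as
polynomials. The remaining assertions follow from uniqueness.
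\end{proof}

We call this the \emph{barycentric} filling. It involves no choices. The arguments
of this section apply to any filling, and we fix one.

\subsection{Gauge transforms and transgression}

Let $\theta$ be the Maurer-Cartan form, that is, the identity of $\Fa$ viewed as an
$\Fa$-valued $1$-cochain. It satisfies $\p\theta=-\frac12[\theta,\theta]$ and
$\iota_v\theta=v$.

We work in the differential algebra $\Omega(\Delta^r)\ot K^{p,\bullet}$, where
$\Omega(\Delta^r)$ denotes the polynomial forms, and we write $d$ for its
differential. A polynomial map $s:\Delta^r\times\FN^{p+1}\to\FN$ has its
coordinates in degree $0$ of this algebra. We can therefore form the $\Fa$-valued
element of degree one
\begin{equation}\label{gauge}
\theta^s=\Ad_s\theta-ds\,s^{-1}.
\end{equation}
Let $\om\mapsto\om(\theta^s)$ be the algebra homomorphism on $\wedge\Fa^*$ that
sends $\alpha\in\Fa^*$ to $\langle\alpha,\theta^s\rangle$.

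\begin{lemma}\label{lem:gauge}
The map $\om\mapsto\om(\theta^s)$ commutes with the differentials. If $s$ is
equivariant for simultaneous right translation of $\psi_0,\dots,\psi_p$, then
$\om(\theta^s)$ is basic.
\end{lemma}

\begin{proof}
Put $\vartheta=\Ad_s\theta$ and $\mu=ds\,s^{-1}$. Then
$d\vartheta=[\mu,\vartheta]-\frac12[\vartheta,\vartheta]$ and
$d\mu=\frac12[\mu,\mu]$. Hence $d\theta^s=-\frac12[\theta^s,\theta^s]$, which is the
first assertion on generators.

If $s$ is equivariant and $Y\in\Fn$, then $\iota_Y\mu=(sY)s^{-1}=\iota_Y\vartheta$.
So $\iota_Y$ kills the image of the homomorphism. That image is stable under $d$,
so $\Lc_Y$ kills it as well.
\end{proof}

Given polynomial maps $g_0,\dots,g_r:\FN^{p+1}\to\FN$ and
$\om\in C^m_{\rm top}(\Fa)$, set
\[
\om[g_0,\dots,g_r]=\int_{\Delta^r}\om(\theta^s)\ \in K^{p,m-r},
\qquad s=s_r(t;g_0,\dots,g_r).
\]
By (ii) this is alternating in the $g_i$. By (i), Lemma~\ref{lem:gauge} and Stokes'
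formula,
\begin{equation}\label{stokes}
(d\om)[g_0,\dots,g_r]=\sum_{i=0}^r(-1)^i\om[g_0,\dots,\check g_i,\dots,g_r]
+(-1)^r\p\big(\om[g_0,\dots,g_r]\big),
\end{equation}
where the sum is absent if $r=0$.

We take for the $g_i$ the projections $\psi_0,\dots,\psi_p$ and the constant map
$e$, and define
\begin{equation}\label{E}
\Ec(\om)=\sum_{p\ge0}\om[\psi_0,\dots,\psi_p],\qquad
H(\om)=\sum_{p\ge0}\om[e,\psi_0,\dots,\psi_p].
\end{equation}
Both sums are finite, and their $p$th terms lie in $K^{p,\bullet}$. For the
barycentric filling we write $\Ec=\Ec_{\rm LH}$. Finally, let
\[
i:C^\bullet_{\rm top}(\Fa)\to K^{0,\bullet}\subset K_{\rm w},\qquad
j:C_\cw(\Fg^*,\Fc)\to K_{\rm w}
\]
be the inclusions of the constant and of the basic cochains.

\begin{proposition}\label{prop:homotopy}
$\Ec$ is a chain map from $C^\bullet_{\rm top}(\Fa)$ to the total complex of
$C_\cw(\Fg^*,\Fc)$, the map $H$ takes values in $K_{\rm w}$, and
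\[
j\,\Ec-i=DH+Hd .
\]
\end{proposition}

\begin{proof}
Permuting or omitting variables $\psi_k$ induces homomorphisms between the
differential algebras $K^{p,\bullet}$. They fix $\theta$, so they commute with the
formation of the brackets. In particular $\Ec(\om)$ and $H(\om)$ are alternating.
By (iii) and Lemma~\ref{lem:gauge}, $\Ec(\om)$ is basic.

For the vertices $(\psi_0,\dots,\psi_p)$, formula \eqref{stokes} is the $p$th
component of $\Ec d=D\Ec$. For the vertices $(e,\psi_0,\dots,\psi_p)$ with $p\ge1$,
it reads
\[
(Hd\om)_p=(\Ec\om)_p-b(H\om)_{p-1}-(-1)^p\p(H\om)_p .
\]
For $p=0$ the term $b(H\om)_{p-1}$ is replaced by $\om[e]=\om(\theta)=i(\om)$.
Summing over $p$ gives the homotopy formula.
\end{proof}

\subsection{The van Est quasi-isomorphism}\label{Ss:thm}

It remains to see that $i$ and $j$ are quasi-isomorphisms. We use the elementary
fact that a map of first quadrant bicomplexes is a quasi-isomorphism of total
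complexes if it is one on every row, or on every column.

\begin{lemma}\label{lem:incl}
{\rm (a)} The inclusions of $C^\bullet_{\rm top}(\Fa)$ in $K_{\rm w}$ and in $K$ are
quasi-isomorphisms.

{\rm (b)} The inclusions $C_\cw(\Fg^*,\Fc)\subset K_{\rm w}$ and
$C_\co(\Fg^*,\Fc)\subset K$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
(a) The operator $c\mapsto c(e,\psi_0,\dots,\psi_{p-1})$ contracts each complex
$(K^{\bullet,q},b)$ onto the constants $\wedge^q\Fa^*$, and it preserves alternating
cochains.

(b) Fix $p$. We change generators in the algebra
$K^{p,\bullet}=\Fc^{\ot p+1}\ot\wedge\Fa^*$. In degree $0$ we use the coordinates of
$\psi_0$ and of $\psi_k\psi_0^{-1}$, for $1\le k\le p$. In degree $1$ we use the
components of $\Ad_{\psi_0}\theta$. Both substitutions have polynomial inverses.
By \eqref{actions} and \eqref{gauge},
\[
\pr_\Fn\Ad_{\psi_0}\theta=\p\psi_0\,\psi_0^{-1},\qquad
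\pr_\Fg\Ad_{\psi_0}\theta=\theta^{\psi_0}.
\]
The coordinates of $\psi_0$ and the components of $\p\psi_0\,\psi_0^{-1}$ thus freely
generate a copy of the differential algebra $\Omega(\FN)$. Let $\Bc$ be generated by
the remaining variables, namely the coordinates of the $\psi_k\psi_0^{-1}$ and the
components of $\theta^{\psi_0}$. Then
\[
K^{p,\bullet}=\Bc\ot\Omega(\FN).
\]

The generators of $\Bc$ are basic, those of degree one by Lemma~\ref{lem:gauge}. So
for $Y\in\Fn$ the operators $\iota_Y$ and $\Lc_Y$ act on the second factor only,
through the left invariant field $\hat Y$. The only forms on $\FN$ that all these
operators kill are the constants. Hence $\Bc=C^{p,\bullet}_\co(\Fg^*,\Fc)$, and
\begin{equation}\label{split}
K^{p,\bullet}=C^{p,\bullet}_\co(\Fg^*,\Fc)\ot\Omega(\FN)
\end{equation}
as complexes.

Let $R=\sum x_a\,\p/\p x_a$ be the Euler field. The operator
$\Lc_R=d\iota_R+\iota_Rd$ multiplies a monomial in the $x_a$ and $dx_a$ by its length.
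So $\iota_R\Lc_R^{-1}$ contracts the span of the nonconstant monomials. By
\eqref{split}, the inclusion $C^{p,\bullet}_\co\subset K^{p,\bullet}$ is a
quasi-isomorphism. It commutes with the permutations of $\psi_0,\dots,\psi_p$, so it
restricts to a quasi-isomorphism of the alternating summands.
\end{proof}

As usual, the cyclic cohomology $HC^\bullet$ of a mixed complex is that of its
$(D,B)$-bicomplex. The periodic cohomology $HP^\bullet$ is formed with finite
cochains, so it is the direct limit of $HC^\bullet$ along the periodicity operator.

\begin{theorem}\label{thm:main}
For every infinite primitive Cartan-Lie pseudogroup, both arrows in
\[
C^\bullet_{\rm top}(\Fa)\xrightarrow{\ \Ec_{\rm LH}\ }
C^{\bullet,\bullet}_\cw(\Fg^*,\Fc)\hookrightarrow
C^{\bullet,\bullet}_\co(\Fg^*,\Fc)\cong C^\bullet_\Uc(\Fc,V^\bullet(\Fg^*))
\]
are quasi-isomorphisms of total complexes. Any other filling induces the same
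isomorphism in cohomology. The cyclic cohomology of
$C^\bullet_\Uc(\Fc,V^\bullet(\Fg^*))$ is given, through the same maps, by
\[
HC^m\cong\bigoplus_{k\ge0}H^{m-2k}_{\rm top}(\Fa),\qquad
HP^\epsilon\cong\bigoplus_{m\equiv\epsilon\ ({\rm mod}\ 2)}H^m_{\rm top}(\Fa).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:homotopy}, $j_*\Ec_*=i_*$ in cohomology. By
Lemma~\ref{lem:incl}, $i_*$ and $j_*$ are isomorphisms. Hence $\Ec_*=j_*^{-1}i_*$ is
an isomorphism, and it does not depend on the filling.

Part (a) of the lemma shows that $K_{\rm w}\subset K$ is a quasi-isomorphism. By
part (b), so is $C_\cw\subset C_\co$. The last identification is
Proposition~\ref{prop:model}.

Since $B$ vanishes on $C_\cw$, the composite is a map of mixed complexes when
$C^\bullet_{\rm top}(\Fa)$ is given $B=0$. It is a quasi-isomorphism on each column
of the $(D,B)$-bicomplex. This gives the formula for $HC^\bullet$, and the one for
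$HP^\bullet$ follows by taking the direct limit.
\end{proof}

\subsection{Relation with equivariant cohomology}\label{Ss:compare}

We now explain why \eqref{E} is the map of~\cite{MR11}. This subsection is not used
in the proof.

Let $\tilde\om$ be the left invariant form on the space of jets determined by
$\om$. For $\psi_0,\dots,\psi_p\in N$, consider the family of jets
\begin{equation}\label{cycle}
\Sigma(t,\vp)=\vp\cdot s_p(t;\psi_0\lt\vp,\dots,\psi_p\lt\vp)^{-1},
\qquad(t,\vp)\in\Delta^p\times G .
\end{equation}
With $s$ denoting the value of $s_p$ in \eqref{cycle}, one has
$\Sigma^{-1}d\Sigma=\Ad_s(\vp^{-1}d\vp)-ds\,s^{-1}$. At $\vp=e$ this is the
restriction of $\theta^s$ to $\Fg$. Replacing $\vp$ by $\vp_0\vp$ replaces each
$\psi_k$ by $\psi_k\lt\vp_0$ and translates $\Sigma$ on the left. Hence, in the left
invariant frame of $G$,
\[
\Big(\int_{\Delta^p}\Sigma^*\tilde\om\Big)\Big|_\vp
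=\Ec(\om)(\psi_0\lt\vp,\dots,\psi_p\lt\vp).
\]
So $\Ec(\om)$ is the value at $e$ of the equivariant cochain obtained by integrating
$\tilde\om$ over simplices, and it determines that cochain. This is how the map is
defined in~\cite[(2.20) and Remark 2.3]{MR11}. Two points there need adjusting.

\smallskip

The first is the choice of simplices. In~\cite{MR11} they are the affine
combinations $\sum t_i\psi_i$ of jets. For the general pseudogroup these form a
filling, and Theorem~\ref{thm:main} applies to it. For other pseudogroups they may
leave $\FN$. For instance, $(y_1+y_2^2,y_2)$ and $(y_1,y_2+y_1^2)$ preserve area,
while their midpoint has Jacobian $1-y_1y_2$. Lemma~\ref{lem:bary} supplies
simplices in all cases.

\smallskip

The second is the position of $\vp$. In \eqref{cycle} it acts on the vertices,
whereas in~\cite[(2.14)]{MR11} it acts on the simplex. The two are treated there as
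interchangeable, by the covariance identity~\cite[(2.9)]{MR11}. Letting $\vp$ act on
the simplex gives the map $\Ec'$ obtained from \eqref{E} by replacing $\theta^s$
with $\theta^s-\rho$, where
\[
\rho(X)=\hat X(s)\,s^{-1}-\iota_X(ds\,s^{-1})\in\Fn,\qquad X\in\Fg .
\]
Thus $\Ec'$ is the part of $\Ec$ that preserves the bidegree. When $\rho\ne0$ the
other terms cannot in general be dropped, as the following example shows.

Take the general pseudogroup of $\Rb^2$ with the affine filling. Let $X$ generate
translation in $y_1$, and put $u=(y_2^2,y_1^2)$ and $w=(0,2y_2^2)$, both in $\Fa_1$.
On the segment $s={\rm id}+tu$ from $e$ to ${\rm id}+u$, one has
\[
s\lt\exp(\varepsilon X)={\rm id}+tu-\varepsilon t^2w .
\]
Hence $\rho(X)\equiv(t-t^2)w$ and $\dot s\,s^{-1}\equiv u$, modulo terms of degree at
least $2$. Since $[u,w]\ne0$, we can choose $\alpha\in\Fa_2^*$ with
$\alpha([u,w])\ne0$. Then $\Ec'(\alpha)=\Ec(\alpha)$, but
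\[
(\Ec-\Ec')(d\alpha)(e,{\rm id}+u)(X)=\pm\tfrac16\,\alpha([u,w])\ne0 .
\]
Since $\Ec$ is a chain map, $\Ec'$ is not. So \eqref{cycle} is the form in which the
construction has to be read. It requires no covariance of the simplices under $G$.

\section{Relative case}\label{S:rel}

Let $\Fh\subset\Fa_0$ be any subalgebra of the linear isotropy algebra. The relative
complexes $C^\bullet_{\rm top}(\Fa,\Fh)$, $C_\cw((\Fg/\Fh)^*,\Fc)$ and
$C_\co((\Fg/\Fh)^*,\Fc)$ consist of the cochains killed by $\iota_Z$ and $\Lc_Z$ for
all $Z\in\Fh$.

\begin{theorem}
The maps of Theorem~\ref{thm:main} restrict to quasi-isomorphisms
\[
C^\bullet_{\rm top}(\Fa,\Fh)\xrightarrow{\ \Ec_{\rm LH}\ }
C^{\bullet,\bullet}_\cw((\Fg/\Fh)^*,\Fc)\hookrightarrow
C^{\bullet,\bullet}_\co((\Fg/\Fh)^*,\Fc).
\]
\end{theorem}

\begin{proof}
It suffices to check that $\Ec_{\rm LH}$, $H$ and the two contractions in
Lemma~\ref{lem:incl} commute, up to sign, with $\iota_Z$ and $\Lc_Z$.

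By \eqref{actions}, $\hat Z(\psi)\psi^{-1}=\Ad_\psi Z-Z$. So $\hat Z$ generates the
automorphisms $\log\psi\mapsto e^{-\varepsilon\ad Z}\log\psi$ of $\FN$. They are
linear in the $x_a$, they fix $e$, and they commute with the barycenter by
Lemma~\ref{lem:bary}. For every map $s$ occurring in \eqref{E} we therefore have
$\iota_Z(ds\,s^{-1})=\Ad_sZ-Z$, that is, $\iota_Z\theta^s=Z$. Hence
$\om\mapsto\om(\theta^s)$ commutes with $\iota_Z$ and $\Lc_Z$. This settles
$\Ec_{\rm LH}$ and $H$.

The contraction in part (a) of the lemma is compatible because $\hat Z(e)=0$. For
part (b), the operator $\iota_Z$ preserves both factors in \eqref{split}. On
$\Omega(\FN)$ it is contraction with the linear field $\hat Z$, which commutes with
$R$. So $\iota_R\Lc_R^{-1}$ anticommutes with $\iota_Z$ and commutes with $\Lc_Z$.
\end{proof}

\end{document}
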